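\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{De Bruijn Sequences with Short Common Substrings:\\ Exact Number, Bounds, and Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N_q(k,\delta)$ be the largest number of $q$-ary de Bruijn sequences of order $k$, no two of which have a common substring longer than $k+\delta$. Chee, Etzion, Kiah, Vardy, Vu, and Yaakobi asked for this number when $2\le\delta\le k-1$. We prove that $N_q(k,\delta)=(q-1)^2q^{\delta-1}$ for every alphabet size $q$, whenever $\delta\ge1$ and $\delta+1\le 10^{-7}k/(q\log_2k)^2$. In particular, the formula holds for each fixed $\delta\ge 1$ and all large $k$. Thus the run of $k$ zeroes is the only obstruction in this range. The construction gives a family of nonlinear shift registers in which every long window identifies its register, and it leaves enough freedom to join the cycles of each register into one. A second construction shows that $\log_qN_q(k,\delta)=\delta-O_q(\log k)$ in the whole range of the question.
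\end{abstract}

\section{Introduction}

A de Bruijn sequence of order $k$ is a cyclic sequence in which each word of length $k$ is seen exactly once. These sequences were counted by Flye Sainte-Marie~\cite{Fly94} and de Bruijn~\cite{deB46}, and over general alphabets by van Aardenne-Ehrenfest and de Bruijn~\cite{AaB51}. In such a sequence any $k$ consecutive symbols reveal their position. When many sequences are in use together, one would like a slightly longer window to reveal also which sequence is being read. How many sequences can be told apart in this way?

The case of windows of length $k+1$ is classical. The sequences are then called \emph{orthogonal}. They correspond to arc-disjoint Hamiltonian cycles in the de Bruijn graph~\cite{RoBo93,Kas10}, or to compatible Euler tours~\cite{FlJa90}. Lin, Ward, Jain, and Skiena~\cite{LWJS11}, who were motivated by synthetic biology, showed that their maximum number over $q$ symbols is between $\lfloor q/2\rfloor$ and $q-1$. Chen, Sima, and Milenkovic~\cite{CSM25} studied several relaxations, and remarked that longer windows are as relevant for the design of DNA probes.

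Longer windows also arise in the work of Chee, Etzion, Kiah, Vardy, Vu, and Yaakobi~\cite{CEKVVY20} on constrained de Bruijn codes. Their codes with a large constrained segment are concatenations of maximal length sequences of order $k$, two of which never share a window of length $2k$. They observed that any set of de Bruijn sequences with short common substrings could serve instead, and searched for such sets of order five by computer. Their third open problem asks for the largest number $N_q(k,\delta)$ of de Bruijn sequences of order $k$ whose pairwise common substrings have length at most $k+\delta$, where $2\le\delta\le k-1$. We know of no earlier general lower bound for it, apart from those inherited from $\delta=0$ and the one given by maximal length sequences at $\delta=k-1$.

We prove that
\[
N_q(k,\delta)=(q-1)^2q^{\delta-1}
\]
for every $q\ge2$ and for all $\delta\ge1$ up to a constant multiple of $k/\log^2k$. For larger $\delta$ we do not obtain the exact value, but we show that the same formula is correct up to a factor polynomial in $k$.

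The upper bound is a short count. Meeting it requires a packing with no waste, since every admissible window around the run of $k$ zeroes must be used. Moreover, the number of sequences is exponential in $\delta$, and each of them must form a single cycle. We name the sequences by vectors of length $\delta+1$, and let each vertex of the de Bruijn graph disclose one symbol of information about the name. Any $\delta+1$ consecutive vertices will disclose the whole name. Periodic vertices need a separate design. Some names are left unused, and this makes the feedback at certain vertices arbitrary. These vertices are sparse, but we show that they suffice to join all the cycles.

Several tools are borrowed. Lemma~\ref{lem:connect} is a form of the rearrangeability of Bene\v{s} and shuffle-exchange networks~\cite{Ben65,Par80}. The use of Pascal's triangle in Lemma~\ref{lem:pascal} is familiar from universally decodable matrices~\cite{GaVo07}. Our markers are in the spirit of Krieger's marker lemma~\cite{Kri82}, and are computed by the symmetry-breaking methods of Linial~\cite{Lin92} and of Awerbuch, Goldberg, Luby, and Plotkin~\cite{AGLP89}. Lemma~\ref{lem:change} follows the do-and-undo pattern of reversible computation~\cite{Ben73}. The second construction uses Lempel's homomorphism~\cite{Lem70} in a generalized form, as in~\cite{AlAk11}.

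The paper proceeds as follows. Section~\ref{sec:prelim} contains the definitions, the upper bound, and the statements of the results. Section~\ref{sec:labels} develops the algebraic ingredients. The shift registers are constructed in Section~\ref{sec:registers}, and their cycles are joined in Section~\ref{sec:join}. Section~\ref{sec:large} treats large $\delta$, and Section~\ref{sec:conclude} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

The alphabet is $\Sigma=\Z_q$, where $q\ge2$. Logarithms are binary unless a base is shown, and $(a,b]$ denotes an interval of integers. Windows of a cyclic sequence are read cyclically.

\subsection{Orthogonal Sets and an Upper Bound}

\begin{definition}
A set of de Bruijn sequences of order $k$ over $\Sigma$ is \emph{$\delta$-orthogonal} if no word of length $k+\delta+1$ is a window of two of them. The largest size of such a set is $N_q(k,\delta)$.
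\end{definition}

Throughout the paper $\delta\ge1$ and $m=\delta+1$.

\begin{lemma}\label{lem:upper}
$N_q(k,\delta)\le(q-1)^2q^{\delta-1}$.
\end{lemma}
\begin{proof}
The word $0^k$ occurs once in a de Bruijn sequence, so both its neighbours are nonzero. Hence each sequence has a window $a0^kbu$, where $a,b\ne0$ and $u\in\Sigma^{\delta-1}$. Its length is $k+\delta+1$, so distinct members of a $\delta$-orthogonal set have distinct such windows.
\end{proof}

\begin{theorem}\label{thm:main}
If $\delta\ge1$, $k\ge2$, and $k\ge10^7q^2(\delta+1)\log^2k$, then
\[
N_q(k,\delta)=(q-1)^2q^{\delta-1}.
\]
\end{theorem}

\begin{theorem}\label{thm:large}
Let $1\le\delta\le k-1$. If $q$ is a prime power, then
\[
N_q(k,\delta)\ge\frac{\phi(q^{\delta+1}-1)}{13qk^3},
\]
where $\phi$ is Euler's function. For every $q\ge2$ we have $\log_qN_q(k,\delta)=\delta-O_q(\log k)$.
\end{theorem}

\subsection{Shift Registers and Cycle Joining}

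Words of length $k$ are called \emph{states} and words of length $k-1$ are called \emph{vertices}. In a two-sided sequence $(x_i)$, the vertex at \emph{time} $i$ is $v_i=x_{i+1}\cdots x_{i+k-1}$. Its \emph{in-symbol} is $x_i$ and its \emph{out-symbol} is $x_{i+k}$. Thus a window $x_1\cdots x_{k+m}$ contains the in-symbols and out-symbols of the $m$ vertices $v_1,\ldots,v_m$.

A \emph{register} assigns a permutation $\pi_v$ of $\Sigma$ to each vertex $v$, and generates sequences by the rule $x_{i+k}=\pi_{v_i}(x_i)$. It partitions the states into cycles. If there is only one cycle, then it generates a de Bruijn sequence. If $xv$ and $x'v$ lie on different cycles, then exchanging the values $\pi_v(x)$ and $\pi_v(x')$ joins these two cycles~\cite{Gol67}.

\subsection{Parameters and Periods}

Until the end of Section~\ref{sec:join} we assume the hypothesis of Theorem~\ref{thm:main}. Set
\begin{gather*}
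L=5q^2m,\qquad r=\lceil5\log k\rceil,\qquad H=(3r+2)L,\qquad J=2H+8m,\\
w=80(r+2)H,\qquad h=\lfloor k/2\rfloor.
\end{gather*}
Since $(r+2)(3r+2)\le100\log^2k$, we have $h\ge100w$. Note also that $L\ge20m$ and $16m\le J\le 3H-m$.

A word is \emph{repetitive} if it has a period which is at most $L$. It is \emph{$n$-irregular} if it has no repetitive substring of length $n$.

\begin{lemma}\label{lem:periods}
\begin{enumerate}
\item[(a)] If $u$ is repetitive and $|u|\ge2L$, then exactly one symbol $u^+$ makes $uu^+$ repetitive, and exactly one symbol $u^-$ makes $u^-u$ repetitive.
\item[(b)] If two repetitive substrings of a sequence overlap in at least $2L$ positions, then their union is repetitive.
\item[(c)] A concatenation of $t$ words which are $n$-irregular is $tn$-irregular. Changing $t$ symbols of an $n$-irregular word gives a $(t+1)n$-irregular word.
\end{enumerate}
\end{lemma}
\begin{proof}
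By the theorem of Fine and Wilf~\cite{FiWi65}, a word with periods $p,p'$ and length at least $p+p'$ has period $\gcd(p,p')$. So if $|u|\ge2L$, every period of $u$ which is at most $L$ is a multiple of the least period. This implies (a) and (b). Part (c) follows from the pigeonhole principle.
\end{proof}

\section{Colors, Labels, and Separating Lists}\label{sec:labels}

For $c=(c_1,\ldots,c_m)\in\Sigma^m$ let
\[
U(c)=c_1+c_3+c_5+\cdots,\qquad V(c)=c_2+c_4+c_6+\cdots.
\]
The set of \emph{colors} is $\cC=\{c: U(c)\ne0,\ V(c)\ne0\}$. Its size is $(q-1)^2q^{\delta-1}$, and we will construct one sequence for each color. The \emph{type} of $c$ is $\gamma(c)=(U(c),V(c))$. The type and $c_3,\ldots,c_m$ determine $c$.

A \emph{label} is a function from $\cC$ to $\Sigma$. A list of labels is \emph{separating} if the values of any $m$ consecutive labels in it determine the color.

\subsection{Connecting Two Lists}

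\begin{lemma}\label{lem:connect}
Let $(f_1,\ldots,f_m)$ and $(g_1,\ldots,g_m)$ be separating. For every $n\ge3m$ there are $n$ labels whose insertion between these two lists gives a separating list.
\end{lemma}
\begin{proof}
By first repeating $f_1,\ldots,f_m$ periodically, we may assume that $n=3m$. Extend both lists to bijections of $\Sigma^m$. We find functions $e_1,\ldots,e_m$ such that, for every $i$, both
\[
(e_1,\ldots,e_i,f_{i+1},\ldots,f_m)\quad\text{and}\quad(e_1,\ldots,e_i,g_1,\ldots,g_{m-i})
\]
are bijections. Suppose this holds for some $i<m$, and consider the points with given values of $e_1,\ldots,e_i$. Regard each of them as an edge which joins its value of $(f_{i+2},\ldots,f_m)$ to its value of $(g_1,\ldots,g_{m-i-1})$. This bipartite multigraph is $q$-regular. By K\"onig's theorem it has a proper edge coloring by $\Sigma$, which we take as $e_{i+1}$.

For $i<i'=m+1-i$ let $z_i=e_i+e_{i'}$ and $z_{i'}=e_i$. If $i=i'$ let $z_i=e_i$. We insert
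\[
e_1,\ldots,e_m,\ z_1,\ldots,z_m,\ e_m,\ldots,e_1.
\]
The windows which meet the $f$'s or the $g$'s were handled above. In the inserted list, the positions congruent to $i$ or $i'$ modulo $m$ carry $e_i,\ e_{i'},\ e_i+e_{i'},\ e_i,\ e_{i'},\ e_i$, in this order. Any $m$ consecutive positions include two consecutive ones among them, and these determine $e_i$ and $e_{i'}$. The case $i=i'$ is immediate.
\end{proof}

For each pair of lists and each $n\ge3m$ we fix one such insertion, and call it their \emph{connector} of length $n$.

\subsection{Lists with a Free Position}

For a type $\gamma$, define the label $F_\gamma$ by $F_\gamma(c)=0$ if $\gamma(c)=\gamma$, and $F_\gamma(c)=V(c)$ otherwise. Since $V$ never vanishes on $\cC$, the value $0$ announces the type. Writing $c_i$ also for the $i$th coordinate function, the \emph{service list} of $\gamma$ is
\[
F_\gamma,c_3,\ldots,c_m,\ U,\ F_\gamma,c_3,\ldots,c_m.
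\]
It is separating. Moreover, any $m$ consecutive labels in it identify a color of type $\gamma$ even if the central label $U$ is ignored.

Let $\Theta$ consist of the $(q-1)^2$ service lists, with connectors of length $3m$ between consecutive ones. It is separating and $|\Theta|\le L-3m$. Let $o_\gamma$ be the number of labels of $\Theta$ which precede the center of the service list of $\gamma$.

\subsection{Lists and Permutations for Periodic Vertices}

For $a,b\ge1$ define the labels
\[
\lambda_a(c)=c_{m+1-a},\qquad \mu_b(c)=\sum_{i=1}^m\binom{b-1}{i-1}c_i,
\]
where the index in the first formula is taken modulo $m$.

\begin{lemma}\label{lem:pascal}
For each $j\ge1$ the list $\ldots,\lambda_2,\lambda_1,\mu_j,\mu_{j+1},\ldots$ is separating.
\end{lemma}
\begin{proof}
Any $m$ consecutive $\lambda$'s are the $m$ coordinates. Any other window consists of $\lambda_{m-t},\ldots,\lambda_1$ and $t\ge1$ consecutive $\mu$'s. The former give $c_{t+1},\ldots,c_m$. Hence we know $\sum_{i\le t}\binom{b-1}{i-1}c_i$ for $t$ consecutive values of $b$. The finite difference of order $t-1$ equals $c_t$. Subtract this term and repeat.
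\end{proof}

Give $\Sigma\setminus\{0\}$ the structure of a cyclic group $\Gamma$ of order $q-1$, written multiplicatively, with identity $\epsilon$. This operation is unrelated to the addition in $\Sigma$. We need a permutation $\theta$ of $\Gamma\setminus\{\epsilon\}$ for which $z\mapsto z\theta(z)$ is injective. Such maps are classical~\cite{Pai47}, and here is one. Identify $\Gamma$ with the additive group $\Z_n$, where $n=q-1$. If $n$ is odd, take the identity map. If $n$ is even, take $\theta(z)=z-1+n/2$ for $1\le z\le n/2$, and $\theta(z)=z-n/2$ for $n/2<z<n$. The sums $z+\theta(z)$ are distinct within each range, and their parities in the two ranges differ.

For a color $c$, write $U=U(c)$, $V=V(c)$, and $B=B(c)=VU^{-1}\in\Gamma$. Define a permutation $\rho_c$ of $\Sigma$ by
\[
\rho_c(0)=B,\qquad\rho_c(U)=0,\qquad\rho_c(x)=B\,\theta(xU^{-1})\quad\text{for }x\notin\{0,U\}.
\]

\begin{lemma}\label{lem:singular}
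Let $c\ne c'$ be colors on which $\lambda_1,\ldots,\lambda_s$ and $\mu_1,\ldots,\mu_t$ agree.
\begin{enumerate}
\item[(a)] If $s+t=m-2$, then $U(c)\ne U(c')$ or $B(c)\ne B(c')$.
\item[(b)] If $s+t=m-1$, then $\rho_c(x)\ne\rho_{c'}(x)$ for all $x\notin\{U(c),U(c')\}$. If also $t=0$, then $U(c)\ne U(c')$.
\end{enumerate}
\end{lemma}
\begin{proof}
The labels $\mu_1,\ldots,\mu_t$ determine $c_1,\ldots,c_t$. So the colors agree in their first $t$ and last $s$ coordinates. In (a), one odd and one even coordinate remain, and hence the types differ. The pair $(U,B)$ determines the type, which proves (a).

In (b) the colors differ in coordinate $t+1$ only. Thus exactly one of $U,V$ differs, and it is $U$ if $t=0$. In either case $B$ differs, which settles $x=0$. Let $x\ne0$. If $U$ agrees, the claim is clear from the definition of $\rho_c$. If $V$ agrees, write $\rho_c(x)=Vx^{-1}\cdot z\theta(z)$ with $z=xU^{-1}$, and use the injectivity of $z\theta(z)$.
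\end{proof}

\section{Shift Registers with Disjoint Windows}\label{sec:registers}

We now attach labels to the vertices. The register of color $c$ will add to the in-symbol the value at $c$ of the label of the current vertex. Periodic vertices will be the only exceptions.

\subsection{Markers}

Consider a two-sided sequence. The \emph{short window} $s_i$ of time $i$ consists of the $w$ symbols in positions $(i+h+2w,\,i+h+3w]$. The \emph{long window} $\ell_i$ is $v_i$ without its first $J/2$ and its last $J/2$ symbols. It contains $s_i$. The \emph{name} of time $i$ is $s_i$ if $s_i$ is not repetitive, and $\ell_i$ otherwise.

We first choose a bit for each short window. The property below will be used only in Section~\ref{sec:join}.

\begin{lemma}\label{lem:beta}
There is a function $\beta:\Sigma^w\to\{0,1\}$ with the following property. Let $z\in\Sigma^{w+2L}$, and let $Q\subseteq(2L,w]$ have size $r$. Call a word which agrees with $z$ outside $Q$ a \emph{variant}; it has $2L+1$ windows of length $w$. If no variant has a repetitive middle window, then for some variant $\beta$ equals $0$ on the middle window and $1$ on the other $2L$ windows.
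\end{lemma}
\begin{proof}
Let $n=2L+1\le k/10$. Choose the values of $\beta$ independently, each being $0$ with probability $1/n$. Fix $z$ and $Q$ as in the statement. The middle window of a variant differs from its other windows, since it is not repetitive. So a given variant succeeds with probability at least $1/(en)$.

Each window covers $Q$. Hence a variant is determined by one of its windows together with the offset of that window, and it shares a window with at most $n^2$ other variants. There are $q^r\ge k^5$ variants, so we can select $k^5/(2n^2)$ of them, no two sharing a window. They all fail with probability at most $\exp(-k^5/(2en^3))\le e^{-k^2}$. The number of pairs $(z,Q)$ is at most $(2q)^k<e^{k^2}$.
\end{proof}

Take a prime $P$ with $2Lk<P\le4Lk\le k^2$. Encode names injectively as polynomials over $\F_P$ of degree less than $k$, and let $f_i$ encode the name of time $i$. Let $\xi_i$ be the first point of $\F_P$ at which $f_i$ differs from every $f_{i'}\ne f_i$ with $|i'-i|\le L$. It exists because $P>2Lk$. The \emph{key} of time $i$ is the bit $\beta(s_i)$, followed by an encoding of $(\xi_i,f_i(\xi_i))$ in $r-1$ bits. Two times at distance at most $L$ with different names have different keys.

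Initially all times are alive. In round $t=1,\ldots,r$ we remove, simultaneously, each living time whose $t$th key bit is $1$ and which is within distance $L$ of a living time whose $t$th key bit is $0$. The survivors of the last round are the \emph{markers}.

\begin{lemma}\label{lem:markers}
\begin{enumerate}
\item[(a)] Every time is within distance $rL$ of a marker.
\item[(b)] Whether $i$ is a marker depends only on the names of the times within distance $(r+1)L$ of $i$.
\item[(c)] If $i$ is a marker and $\ell_i$ is not repetitive, then there is no other marker within distance $L$ of $i$.
\item[(d)] If $\beta(s_i)=0$, and $\beta(s_{i'})=1$ whenever $0<|i'-i|\le L$, then $i$ is a marker.
\end{enumerate}
\end{lemma}
\begin{proof}
A time removed in some round is within distance $L$ of a survivor of that round, which gives (a). Computing the keys, and each of the rounds, looks to distance $L$, which gives (b). Two markers within distance $L$ have equal keys, and so equal names. This common name is repetitive, because it recurs after a shift by at most $L$. It is therefore the long window, and (c) follows. In (d), the first round keeps $i$ and removes all the other times within distance $L$. So $i$ is never removed.
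\end{proof}

\subsection{The Labels of the Vertices}

Let $\tau<\tau'$ be consecutive markers. If $\tau'-\tau>L$, assign to the times $\tau,\ldots,\tau'-1$ the list $\Theta$, followed by the connector of length $\tau'-\tau-|\Theta|$ from the last $m$ labels of $\Theta$ to its first $m$ labels. Otherwise assign the zero label to these times. We call these the \emph{ordinary labels}.

By Lemma~\ref{lem:markers}(a),(b), the ordinary label of time $i$ depends only on the names of the times within distance $H$ of $i$. Since $J/2=H+4m$, it follows that
\begin{equation}\label{eq:margin}
\text{the ordinary label is a function of $v_i$ which ignores its first and last $4m$ symbols.}
\end{equation}

A vertex is \emph{critical} if it has a repetitive substring of length $k-1-J$. If $v_i$ is not critical, then no long window of a time within distance $H$ of $i$ is repetitive. By Lemma~\ref{lem:markers}(c), the markers in this range are more than $L$ apart. Therefore
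\begin{equation}\label{eq:ordinary}
\text{the ordinary labels of $m$ consecutive noncritical vertices are separating.}
\end{equation}

By Lemma~\ref{lem:periods}(b), a critical vertex has a unique maximal repetitive substring of length at least $k-1-J$. If $a$ symbols precede this substring and $b$ symbols follow it, we call $(a,b)$ the \emph{margins} of the vertex. Thus $a+b\le J$. A vertex with margins $(0,0)$ is \emph{singular}.

\begin{construction}\label{con:labels}
Each nonsingular vertex $v$ receives a label $g_v$. If $v$ is not critical, then $g_v$ is its ordinary label. Otherwise let $(a,b)$ be its margins and let $s=a+b$. The \emph{core label} of $v$ is
\begin{itemize}
\item $\lambda_a$, if $a\ge1$, and $s<12m$ or $b<4m$;
\item $\mu_b$, if $a=0$, or if $s\ge12m$ and $a<4m$;
\item otherwise, label number $b-4m+1$ in the connector of length $s-8m+1$ from $(\lambda_{s-3m},\ldots,\lambda_{s-4m+1})$ to $(\mu_{s-4m+1},\ldots,\mu_{s-3m})$.
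\end{itemize}
We take $g_v$ to be the core label, with two exceptions.
\begin{itemize}
\item If $a>J-3m$, consider the ordinary labels of the $m$ vertices which come $J-a+m,\ldots,J-a+1$ steps before $v$. Then $g_v$ is label number $J-a+1$ in the connector of length $3m$ from this list to $(\lambda_{J-3m},\ldots,\lambda_{J-4m+1})$.
\item If $b>J-3m$, consider the ordinary labels of the $m$ vertices which come $J-b+1,\ldots,J-b+m$ steps after $v$. Then $g_v$ is label number $b-J+3m$ in the connector of length $3m$ from $(\mu_{J-4m+1},\ldots,\mu_{J-3m})$ to this list.
\end{itemize}
In both exceptions the list of ordinary labels is determined by $v$, because of~\eqref{eq:margin}. If it is not separating, let $g_v=0$.
\end{construction}

A vertex $v_i$ is \emph{$\gamma$-free} if $i-o_\gamma$ is a marker and $v_i$ has no repetitive substring of length $k-1-J-m$. This depends only on $v_i$, and we also call the time $i$ free. In any sequence, the vertices within $m-1$ steps of a $\gamma$-free vertex are not critical. Hence these $2m-1$ vertices carry the service list of $\gamma$, with the free vertex at its center. None of the others is free for any type.

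\subsection{The Registers}

\begin{construction}\label{con:registers}
The register of a color $c$ is defined by
\begin{align*}
\pi^c_v(x)&=x+g_v(c)&&\text{if $v$ is not singular},\\
\pi^c_v(v^-+x)&=v^++\rho_c(x)&&\text{if $v$ is singular},
\end{align*}
where $v^-$ and $v^+$ are given by Lemma~\ref{lem:periods}(a). A \emph{$c$-walk} is a two-sided sequence which satisfies $x_{i+k}=\pi^c_{v_i}(x_i)$ at all times which are not $\gamma(c)$-free.
\end{construction}

Since $\rho_c(0)\ne0$, a $c$-walk has no repetitive substring of length $k+1$. Consider a maximal repetitive substring of a $c$-walk, of length $k-1-j$, where $-1\le j\le J$. The vertices which contain at least $k-1-J$ of its symbols are consecutive, and we say that they form a \emph{passage}. Their margins are
\begin{equation}\label{eq:passage}
(J,0),\ldots,(j,0),\ (j-1,1),\ldots,(1,j-1),\ (0,j),\ldots,(0,J)
\end{equation}
if $j\ge1$. If $j=0$ or $j=-1$, the margins are $(J,0),\ldots,(1,0)$, then $(0,0)$ once or twice respectively, and then $(0,1),\ldots,(0,J)$. Every critical vertex of the walk lies in a passage. By Lemma~\ref{lem:periods}(b), different passages are more than $m$ steps apart.

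\begin{lemma}\label{lem:separating}
In a $c$-walk, the labels of any $m$ consecutive nonsingular vertices are separating.
\end{lemma}
\begin{proof}
By~\eqref{eq:ordinary}, it is enough to consider a passage together with the $m$ noncritical vertices on each side of it. We begin with the core labels, using~\eqref{eq:passage}.
\begin{itemize}
\item If $j\ge12m$, they are consecutive $\lambda$'s, then a connector, and then consecutive $\mu$'s.
\item If $1\le j<12m$, they are $\lambda_J,\ldots,\lambda_1,\mu_j,\ldots,\mu_J$.
\item If $j\le0$, they are $\lambda_J,\ldots,\lambda_1$ before the singular vertices, and $\mu_1,\ldots,\mu_J$ after them.
\end{itemize}
All these lists are separating by Lemmas~\ref{lem:connect} and~\ref{lem:pascal}. In each case the first $4m$ core labels are $\lambda_J,\ldots,\lambda_{J-4m+1}$, since $b<4m$ there. Construction~\ref{con:labels} replaces the first $3m$ of them by a connector. It leads from the $m$ ordinary labels before the passage, which are separating by~\eqref{eq:ordinary}, to the remaining $m$. The end of the passage is treated symmetrically.
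\end{proof}

\begin{theorem}\label{thm:disjoint}
If $c\ne c'$, then a $c$-walk and a $c'$-walk have no common window of length $k+m$.
\end{theorem}
\begin{proof}
Suppose they have one, with vertices $v_1,\ldots,v_m$. The two walks have the same in-symbols and out-symbols at these vertices. Hence $g_{v_i}(c)=g_{v_i}(c')$ whenever $v_i$ is neither singular nor free. If there are no singular or free vertices in the window, Lemma~\ref{lem:separating} gives $c=c'$.

Suppose some $v_i$ is $\gamma$-free. The other $m-1$ vertices show that $F_\gamma,c_3,\ldots,c_m$ agree on the two colors. If $F_\gamma$ vanishes on them, both have type $\gamma$, and so $c=c'$. Otherwise $V(c)=V(c')$ and neither color has type $\gamma$. Then both walks obey their registers at $v_i$, whose label is $U$. So again $c=c'$.

Finally, suppose there are singular vertices in the window. They are preceded in it by $s$ vertices with labels $\lambda_s,\ldots,\lambda_1$, and followed by $t$ vertices with labels $\mu_1,\ldots,\mu_t$. At a singular vertex $v$, write the in-symbol as $v^-+x$ and the out-symbol as $v^++y$. Then $\rho_c(x)=\rho_{c'}(x)=y$.

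If there are two singular vertices, then $y=0$ at the first and $x=0$ at the second. Hence $U$ and $B$ agree on the two colors, which contradicts Lemma~\ref{lem:singular}(a). If there is one and $y\ne0$, then $x\notin\{U(c),U(c')\}$, which contradicts Lemma~\ref{lem:singular}(b). If there is one and $y=0$, then the next vertex is singular and must lie outside the window. So $t=0$ and $U(c)=x=U(c')$, which also contradicts Lemma~\ref{lem:singular}(b).
\end{proof}

\section{Joining the Cycles}\label{sec:join}

Fix a color $c$. In this section ``free'' means $\gamma(c)$-free. Let $\sim$ be the equivalence relation on states generated by the pairs of consecutive states of $c$-walks. Any finite stretch which obeys the register at nonfree times extends to a $c$-walk. In particular, $xv\sim vy$ for all $x,y$ when $v$ is free. Our aim is to prove that $\sim$ has a single class.

\subsection{Reaching Irregular States}

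\begin{lemma}\label{lem:frequent}
Any $6H$ consecutive times of a $c$-walk include a free time.
\end{lemma}
\begin{proof}
Call a time $i$ \emph{bad} if $v_i$ has a repetitive substring of length $k-1-J-m$. By Lemma~\ref{lem:periods}(b), all bad times in the given interval come from one maximal repetitive substring. Its length is at most $k$, so they lie among $2(J+m)+2=4H+18m+2$ consecutive times. Hence the interval contains $H-9m-1\ge2rL+1$ consecutive times which are not bad. By Lemma~\ref{lem:markers}(a), one of them is $o_{\gamma(c)}$ steps after a marker.
\end{proof}

By \emph{steering} from a state we mean appending symbols to it by the following deterministic rule. At a nonfree time, obey the register. At a free time, append $0$ if fewer than $2L$ symbols have been appended. Otherwise append the least symbol which, together with the last $2L$ appended symbols, forms a word that is not repetitive. Such a symbol exists by Lemma~\ref{lem:periods}(a).

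\begin{lemma}\label{lem:steer}
The word appended by steering is $7H$-irregular.
\end{lemma}
\begin{proof}
Take a substring of length $7H\ge6H+2L$. By Lemma~\ref{lem:frequent}, one of its last $6H$ symbols was appended at a free time. That symbol and its $2L$ predecessors form a word which is not repetitive.
\end{proof}

\subsection{Changing One Symbol}

The \emph{zone} of time $i$ is the set of positions
\[
Z_i=(i+h+w,\ i+h+4w].
\]
It contains the short windows of all times within distance $H$ of $i$. Suppose that the symbols in $Z_i$ form a $w$-irregular word. Then these short windows are the names. Also, $v_i$ has no repetitive substring of length $k-1-J-m$, since such a substring would contain $s_i$. Consequently,
\begin{equation}\label{eq:zone}
\text{$v_i$ is not critical, and its label and its freeness depend only on the symbols in $Z_i$.}
\end{equation}

Let $X=x_1\cdots x_k$ be a state. A position $j$ is \emph{accessible} if $j\le h-4w$ or $j>h+4w$. In the first case let $t(j)=j$, the time at which $x_j$ is the in-symbol. In the second case let $t(j)=j-k$, the time at which it is the out-symbol. In both cases $Z(j)=Z_{t(j)}$ is contained in $(0,k]$. If $X$ is $w$-irregular, then by~\eqref{eq:zone} the symbols of $X$ in $Z(j)$ decide whether time $t(j)$ is free. If it is, we say that position $j$ is \emph{free in $X$}.

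\begin{lemma}\label{lem:toggle}
Let $X$ be $w$-irregular and let $j$ be an accessible position which is free in $X$. If $X'$ differs from $X$ only in position $j$, then $X\sim X'$.
\end{lemma}
\begin{proof}
Let $j\le h-4w$. The zones of the times $1,\ldots,j$ lie in $(h,k]$, where $X$ and $X'$ agree. Run the register for $j-1$ steps from each of the two states. By~\eqref{eq:zone} the two runs meet the same labels, so they append the same symbols. They end at states $x_jv$ and $x'_jv$ with the same free vertex $v$, and these states are equivalent.

If $j>h+4w$, run the register backward. The zones of the times $j-k,\ldots,0$ lie in $(0,h+4w]$. In the same way, the runs end at states $vx_j$ and $vx'_j$, where $v$ is free.
\end{proof}

Only a few positions are free in a given state. The next lemma shows that almost any position can be made free temporarily. Let
\[
I=(10w,\ h-10w]\cup(h+10w,\ k-10w].
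\]

\begin{lemma}\label{lem:change}
If $X$ is $77H$-irregular and $X'$ differs from it only in one position $j\in I$, then $X\sim X'$.
\end{lemma}
\begin{proof}
All the states in this proof differ from $X$ in at most $r+1$ positions. So they are $w$-irregular by Lemma~\ref{lem:periods}(c).

If $j<h$ then $Z(j)\subseteq(h+11w,k-6w]$, and if $j>h$ then $Z(j)\subseteq(10w,h-6w]$. Thus every $j'\in Z(j)$ is accessible, and it lies in the other half of the state. In both cases $t(j')\in(j-k+h+w,\ j-k+h+4w]$. Since $2h-k\in\{0,-1\}$, we obtain
\begin{equation}\label{eq:second}
Z(j')\subseteq(j+w,\ j+8w]\qquad\text{for all }j'\in Z(j).
\end{equation}
The interval on the right contains neither $j$ nor any position of $Z(j)$.

Let $\tau=t(j)-o_{\gamma(c)}$. The short windows $s_{\tau-L},\ldots,s_{\tau+L}$ lie in $Z(j)$. They have $w-2L\ge6rH$ consecutive positions in common, and the times of these positions are consecutive. Apply Lemma~\ref{lem:frequent} to a $c$-walk through $X$. It gives a set $Q$ of $r$ of these positions which are free in $X$. By~\eqref{eq:second}, they stay free whatever symbols are placed in $Q\cup\{j\}$.

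By Lemmas~\ref{lem:beta} and~\ref{lem:markers}(d), some choice of the symbols in $Q$ makes $\tau$ a marker. Enter these symbols one at a time, using Lemma~\ref{lem:toggle}. Position $j$ is now free, so we may change $x_j$ to $x'_j$. Finally, restore the symbols in $Q$ one at a time.
\end{proof}

\subsection{One Cycle for Each Color}

\begin{lemma}\label{lem:connected}
All states are equivalent.
\end{lemma}
\begin{proof}
Steering for $k$ steps shows that every state is equivalent to a $7H$-irregular state. Fix one such state $Y$, and let $X$ be any other. We show that $X$ is equivalent to a state which depends only on $Y$ and $c$. In the following, a \emph{piece} is a $7H$-irregular word. A concatenation of at most eleven pieces is $77H$-irregular.

Replace the symbols of $X$ in $I$ by those of $Y$, from left to right. Every intermediate state consists of at most five pieces. By Lemma~\ref{lem:change}, the resulting state $X'$ is equivalent to $X$.

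Next, steer from $X'$ for $30w$ steps, and then start steering afresh for another $10w$ steps. The resulting state $X''$ consists of at most seven pieces. We claim that its symbols outside $I$ do not depend on $X$. Its positions $(0,10w]$ and $(h-10w,h+10w]$ hold the symbols of $X'$ from $(40w,50w]$ and $(h+30w,h+50w]$. These intervals lie in $I$, so the symbols are those of $Y$. Its last $10w$ symbols were appended at the times in $(30w,40w]$. The in-symbols at these times are in positions of $I$, and so are their zones, which lie in $(h+31w,h+44w]$. By~\eqref{eq:zone}, $Y$ determines the labels at these times, and which of them are free. Since the steering was restarted, $Y$ and $c$ determine the appended symbols. This proves the claim.

Finally, replace the symbols of $X''$ in $I$ by those of $Y$, from left to right. Every intermediate state consists of at most eleven pieces, so Lemma~\ref{lem:change} applies again. The state obtained depends only on $Y$ and $c$.
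\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each color $c$, alter the permutations $\pi^c_v$ at the $\gamma(c)$-free vertices so that the register has as few cycles as possible. At a free vertex $v$, all the states $xv$ then lie on one cycle, since otherwise two cycles could be joined. Hence no step of a $c$-walk leaves a cycle of the altered register. By Lemma~\ref{lem:connected} there is only one cycle. It is a de Bruijn sequence, and it is a $c$-walk.

By Theorem~\ref{thm:disjoint}, the $|\cC|=(q-1)^2q^{\delta-1}$ sequences obtained are distinct and form a $\delta$-orthogonal set. Lemma~\ref{lem:upper} gives the matching upper bound.
\end{proof}

\section{Sequences with Long Common Substrings}\label{sec:large}

In this section $k$ is arbitrary and $2\le m\le k$. We start from the maximal length sequences used in~\cite{CEKVVY20}, but of order $m$, and lift them to order $k$.

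\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $q$ be a prime power and identify the alphabet with $\F_q$. There are $n=\phi(q^m-1)/m$ primitive polynomials $f$ of degree $m$. No word of length $2m$ appears in two of their maximal length sequences~\cite[Section~V]{CEKVVY20}. Insert a zero in a run of $m-1$ zeroes of the sequence of $f$. This gives a de Bruijn sequence $u_f$ of order $m$.

A window of $u_f$ of length $2m$ which avoids $0^m$ is a window of the original sequence, so it appears in no other $u_{f'}$. Each of the remaining $m+1$ windows becomes a window of the original sequence when one zero of $0^m$ is deleted. The shortened word has $q$ extensions to length $2m$. Hence each of these $m+1$ windows appears in at most $q$ of the sequences $u_{f'}$. If $k=m$, a greedy choice now gives a $\delta$-orthogonal set of size at least $n/((m+1)q)$, which is enough.

Let $d=k-m\ge1$, and fix a primitive polynomial $p(X)=\sum_{i=0}^dp_iX^i$. It acts on words and sequences by $(px)_t=\sum_ip_ix_{t+i}$. Since $p_0p_d\ne0$, the solutions of $px=u_f$, with their shifts, are the sequences of a register of order $k$. The shift by $q^m$ acts on the solutions as an affine map of $\F_{q^d}$, whose linear part is multiplication by a primitive element. If $q^d>2$, this map has one fixed point and one further orbit. If $q^d=2$, it has one orbit or two fixed points. So the register has either one cycle, or two cycles of which one, $S$, has $q^m\le q^k/2$ states.

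In the second case, at least $q^{m-1}/(2k)$ vertices are visited by both cycles. Indeed, there are at least $q^{m+k}/2$ words $XY$, where $X\in S$ and $Y$ is a state outside $S$. Each has such a vertex at one of $k$ places, and a given vertex occurs at a given place in $q^{k+1}$ words of length $2k$.

For each $f$ whose register has two cycles, join them at one of these vertices, chosen uniformly and independently. We now have a de Bruijn sequence of order $k$ for each $f$. Call one of its windows of length $k+m$ \emph{new} if it uses an exchanged transition, and \emph{old} otherwise. There are at most $2m$ new windows. The action of $p$ maps each old window to a window of $u_f$ of length $2m$.

Join $f$ and $f'$ by an edge if their sequences share a window of length $k+m$. For a given $f$, its old windows are old windows of at most $(m+1)q$ other sequences. Its new windows are old windows of at most $2mq$ other sequences. A given word is a new window of $f'$ only if the vertex chosen for $f'$ is one of its $m$ vertices, which has probability at most $2km/q^{m-1}$. So the expected number of $f'$ which share a new window with $f$ is at most
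\[
n\cdot2m\cdot\frac{2km}{q^{m-1}}\le4mkq.
\]
As $k\ge3$, the expected number of edges is at most $6mkqn$. For some outcome the average degree is therefore at most $12mkq$. By Tur\'an's theorem there is an independent set of size at least
\[
\frac{n}{12mkq+1}\ge\frac{\phi(q^m-1)}{13qk^3}.
\]

For the last statement, recall that $\phi(t)\ge t/(1+\log t)$. If $q_1$ and $q_2$ are coprime, then pairing the symbols of de Bruijn sequences of order $k$ over these two alphabets gives one over $q_1q_2$ symbols, because the periods are coprime. A window of the paired sequence determines a window of each component. Hence $N_{q_1q_2}(k,\delta)\ge N_{q_1}(k,\delta)N_{q_2}(k,\delta)$. Apply this to the prime power factors of $q$, and use Lemma~\ref{lem:upper} for the upper bound.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:conclude}

The third problem of~\cite{CEKVVY20} has the answer $(q-1)^2q^{\delta-1}$ for every alphabet, as long as $\delta$ is at most a constant multiple of $k/\log^2k$. In the rest of its range, this answer is correct up to a factor polynomial in $k$. The following questions remain.

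\begin{enumerate}
\item Does the exact formula hold for all $1\le\delta\le k-1$? Our markers must be about $\delta$ apart and must be computed from a single vertex. So the method cannot work when $\delta$ is close to $k$.
\item What happens for small $k$? We did not optimize the constant in Theorem~\ref{thm:main}, but orders of practical size would need a different construction.
\item Is there an optimal set with efficient successor and decoding algorithms? Lemma~\ref{lem:beta} and the final joining of the cycles are existence arguments.
\end{enumerate}

\end{document}
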